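\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\D}{{\rm d}}
\newcommand{\II}{{\rm i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Meta-conformal invariance of multi-time correlators in the directed spherical and two-dimensional Ising models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ballistic scaling limits of multi-time correlators are derived for two spin models with directed dynamics. In the spherical model, in any dimension and for $T\le T_c$, the limit is that of the initial state, carried along at the drift velocity. It is meta-conformally invariant precisely when the initial state is conformally invariant. The threshold on the initial correlations found earlier concerns only a contact term, and critical Ising initial states realise the infinite-dimensional $2D$ meta-conformal group. In the stationary critical state of the $2D$ directed Ising model, whose equations of motion do not close, all $n$-point correlators at space-like separations are shown to be meta-conformally covariant, for any bias and with an exact drift velocity. At total bias, the auto-correlator is exactly that of the quantum Ising chain in imaginary time and decays as $0.6450\ldots(2t)^{-1/4}$.
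\end{abstract}

\section{Introduction}

When the dynamics of a spin system has a directional bias, its fluctuations drift with some velocity $\vec U$. Besides the usual diffusive or critical scaling, one may then consider the {\em ballistic limit}, in which the correlators are taken at the time-space points $(\lambda t_i,\lfloor\lambda\vec r_i\rfloor)$ and $\lambda\to\infty$. The natural coordinates are the co-moving ones,
\begin{equation}\label{y}
\vec y_i=\vec r_i-\vec U t_i .
\end{equation}
The dynamical symmetry proposed for this regime is meta-conformal invariance \cite{HS19}. It combines reparametrisations of time with conformal maps of $\vec y$. In $d=2$ space dimensions, its Lie algebra is the sum of three centre-less Virasoro algebras.

Two realisations have been reported, both by Henkel and Stoimenov, and both for initial correlations which decay as $|r_\||^{-\aleph}$ along the bias. One is the directed Glauber-Ising chain \cite{HS19}. The other is the directed spherical model of Godr\`eche and Luck \cite{GL13}. For the latter, meta-conformal invariance was found in \cite{HS23} for $T<T_c$, and at $T=T_c$ only if $d<4-2\aleph$. The same work shows that the response is covariant under the meta-Schr\"odinger algebra \cite{SH22}. This evidence is limited in three ways. Only two-point functions were tested. The limiting spherical correlator is proportional to $\delta(\vec r_\perp)$, so only the $1D$ algebra is probed. And both models have linear equations of motion.

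Does the symmetry extend to higher correlators, and to the $2D$ algebra? Does it survive in a non-linear model? The candidate named in \cite{HS23} is the $2D$ directed Ising model \cite{Kuensch84,GB09}, whose dynamics has been studied by simulations and short-time expansions \cite{GP14,GP15}. We shall prove the following.
\begin{enumerate}
\item In the \underline{spherical model}, the ballistic limit of every $n$-point correlator is found, also for non-Gaussian initial states (Theorem~\ref{th1}). This gives a necessary and sufficient condition for meta-conformal invariance, with no threshold on $d$ or $\aleph$.
\item In the \underline{$2D$ directed Ising model}, in its stationary state at $T_c$, the ballistic limit of every $n$-point correlator at space-like separations is the spin correlator of the Ising conformal field theory at the points (\ref{y}) (Theorem~\ref{th2}). At total bias there is also an exact lattice formula (Proposition~\ref{pr1}).
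\end{enumerate}
As far as we know, these are the first realisations of the $2D$ meta-conformal algebra, and the first tests of meta-conformal invariance beyond two points. Time-like separations in the Ising model are not covered.

Several ingredients come from earlier work. The persistence of power-law initial correlations is familiar from phase-ordering \cite{Bray94,PH02}. The commutation of the diagonal transfer matrix with a quantum spin chain, and its solution by fermions, are classical \cite{Kaufman49,KC71,SM72,Baxter82}. The idea that commuting transfer matrices give Markov dynamics which are solvable along space-like paths is due to Borodin and Ferrari \cite{BF14}, building on \cite{DF90}; see also \cite{BB17}. The static Ising limit is taken from \cite{CHI15,Dub11}.

Sections~\ref{s2} and~\ref{s3} contain the statistical mechanics of the two models. Section~\ref{s4} gives the covariant $n$-point functions, which section~\ref{s5} compares with the models. Conclusions follow in section~\ref{s6}. Two appendices treat the spherical constraint and the spectrum of the transfer matrix. Throughout, $C$ and $c$ denote positive constants independent of $\lambda$.

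\section{Spherical model}\label{s2}

The spins $S(t,\vec r)\in\mathbb R$, with $\vec r\in\Z^d$, obey \cite{GL13}
\begin{equation}
\partial_tS=\sum_{a=1}^d\bigl[(1+v_a)S(t,\vec r-\vec e_a)+(1-v_a)S(t,\vec r+\vec e_a)-2S\bigr]-\mathfrak z(t)S+\eta .
\end{equation}
Here $\vec v=v\vec e_1$, and $\eta$ is a white noise of strength $2T$, independent of the initial state $S_0$. The multiplier $\mathfrak z$ keeps the spatial average of $\av{S^2}$ equal to one. The drift velocity is $\vec U=2v\vec e_1$. Let $g(t)=\exp(2\int_0^t\mathfrak z)$, and let $p_t$ be the Green function for $\mathfrak z=0$. Then
\begin{gather}
\sqrt{g(t)}\,S(t,\vec r)=(p_t*S_0)(\vec r)+\chi(t,\vec r),\label{sol}\\
\av{\chi(t,\vec r)\chi(s,\vec r')}=2T\int_0^{\min(t,s)}\!\D u\,g(u)\sum_{\vec x}p_{t-u}(\vec r-\vec x)\,p_{s-u}(\vec r'-\vec x),\label{cov}
\end{gather}
where $\chi$ is a centred Gaussian field. The constraint becomes
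\begin{equation}\label{volt}
g(t)=A(t)+2T\int_0^t\D u\,f(t-u)g(u),\qquad f(t)=\bigl(e^{-4t}I_0(4t)\bigr)^d,
\end{equation}
where $A(t)$ is the spatial average of $\av{(p_t*S_0)^2}$. The critical temperature is given by $1/(2T_c)=\int_0^\infty f$, and vanishes for $d\le2$.

We assume that $A$ is regularly varying with an index $-a\le0$, that is $A(\lambda t)/A(\lambda)\to t^{-a}$. For a translation-invariant initial correlator $C_0$ one has $A(t)=\sum_{\vec x}C_0(\vec x)\prod_{b} e^{-4t}I_{x_b}(4t)$. Hence a non-negative $C_0$ with an isotropic tail $|\vec r|^{-2\Delta}$ has $a=\min(\Delta,d/2)$. The initial state of \cite{HS23},
\begin{equation}\label{line}
C_0(\vec r)=c_0(r_1)\,\delta_{\vec r_\perp,\vec 0},\qquad 0\le c_0(r)\sim\kappa|r|^{-\aleph},
\end{equation}
has $a=\frac12(d-1+\min(\aleph,1))$. The next lemma is proved in appendix~A. It reproduces the exponents of \cite{PH02,HS23} and includes the border-line dimensions.

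\begin{lemma}\label{le1}
For $T\le T_c$, the function $g$ is regularly varying with index
\begin{equation}\label{F}
\digamma=\begin{cases}-a& T=0,\\ -\min(a,d/2)&0<T<T_c,\\ \max(1-a,0)-\max(2-d/2,0)&T=T_c>0.\end{cases}
\end{equation}
\end{lemma}

\begin{lemma}\label{le2}
For any real $v$, one has $\sum_{\vec x}p_t(\vec x)=1$ and $\sum_{\vec x}|p_t(\vec x)|\le C$. For fixed $\varepsilon>0$ and $t={\rm O}(\lambda)$, one has $\sum_{|\vec x-\vec Ut|>\varepsilon\lambda}|p_t(\vec x)|\le Ce^{-c\lambda}$.
\end{lemma}
\begin{proof}
The kernel factorises over the coordinates, so let $d=1$. Its Fourier transform $\exp\bigl(t[(1+v)e^{-\II q}+(1-v)e^{\II q}-2]\bigr)$ equals one at $q=0$. Shifting the contour to $q+\II\theta$ gives, for $|\theta|\le\theta_1$ with $\theta_1$ small,
\[
|p_t(x)|\le e^{-\theta x-2t}I_0\bigl(2t(\cosh\theta+v\sinh\theta)\bigr)\le C(1+t)^{-1/2}e^{-\theta(x-2vt)+C\theta^2t}.
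\]
Give $\theta$ the sign of $x-2vt$. The choice $|\theta|=\theta_1(1+t)^{-1/2}$ yields the first bound, and a small constant $|\theta|$ yields the second.
\end{proof}

\begin{theorem}\label{th1}
Let $d\ge1$, $0\le T\le T_c$ and $\xi=-\digamma/2$. All times are positive.

{\rm (a)} Let the $\vec y_i$ be distinct. Assume that $\av{|S_0(\vec r)|^n}$ is bounded, and that $\lambda^{n\Delta}\av{\prod_iS_0(\lfloor\lambda\vec x_i\rfloor)}$ converges to a continuous function $G_n(\vec x_1,\dots,\vec x_n)$, uniformly for $\vec x_i$ near $\vec y_i$. Then
\begin{equation}\label{lim1}
\lim_{\lambda\to\infty}\lambda^{n\Delta}g(\lambda)^{n/2}\av{\prod_{i=1}^nS(\lambda t_i,\lfloor\lambda\vec r_i\rfloor)}=G_n(\vec y_1,\dots,\vec y_n)\prod_{i=1}^nt_i^{\,\xi}.
\end{equation}
The initial state may depend on $\lambda$, provided that $A$ and the moment bound do not.

{\rm (b)} For the initial state (\ref{line}) with any $\aleph>0$, and for $r_1\ne2v(t-s)$,
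\begin{equation}\label{lim1b}
\lambda^{\aleph}g(\lambda)\av{S(\lambda t,\lfloor\lambda r_1\rfloor,\vec r_\perp)S(\lambda s,\vec 0)}=\frac{\kappa\,(ts)^{\xi}}{|r_1-2v(t-s)|^{\aleph}}\;p^\perp_{\lambda(t+s)}(\vec r_\perp)+{\rm o}(1).
\end{equation}
Here $p^\perp$ is the transverse heat kernel, and the error is ${\rm o}(1)$ even after its modulus is summed over $\vec r_\perp\in\Z^{d-1}$.
\end{theorem}
\begin{proof}
(a) Consider (\ref{cov}) for two of the points, $i\ne j$. For all $u$ and $\vec x$, the vectors
\[
\lfloor\lambda\vec r_i\rfloor-\vec x-\vec U(\lambda t_i-u)\quad\text{and}\quad\lfloor\lambda\vec r_j\rfloor-\vec x-\vec U(\lambda t_j-u)
\]
differ by $\lambda(\vec y_i-\vec y_j)+{\rm O}(1)$. So one of the two kernels is always in its tail. Since $\int_0^tg$ grows at most polynomially, Lemma~\ref{le2} shows that the covariance is ${\rm O}(e^{-c\lambda})$.

Now insert (\ref{sol}) and expand the product. The moments of $p_t*S_0$ are bounded, by Lemma~\ref{le2} and H\"older's inequality. By Wick's theorem, every term containing $\chi$ is therefore ${\rm O}(e^{-c\lambda})$. There remains
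\[
\sum_{\vec x_1,\dots,\vec x_n}\prod_ip_{\lambda t_i}(\lfloor\lambda\vec r_i\rfloor-\vec x_i)\,\av{S_0(\vec x_1)\cdots S_0(\vec x_n)}.
\]
The terms with some $|\vec x_i-\lambda\vec y_i|>\varepsilon\lambda$ sum to ${\rm O}(e^{-c\lambda})$. In the others, $\lambda^{n\Delta}\av{\prod S_0}$ tends uniformly to $G_n(\vec y_1,\dots,\vec y_n)$ as $\lambda\to\infty$ and then $\varepsilon\to0$. We conclude with $\sum p=1$, $\sum|p|\le C$ and $g(\lambda t)/g(\lambda)\to t^\digamma$.

(b) In the initial term, the transverse sums give exactly $p^\perp_{\lambda(t+s)}(\vec r_\perp)$. The remaining sum is the case $d=1$, $n=2$, $\Delta=\aleph/2$ of the argument above. In (\ref{cov}), the transverse kernels are non-negative and sum to one over $\vec r_\perp$, while the parallel kernels give ${\rm O}(e^{-c\lambda})$ as before.
\end{proof}

\section{Directed Ising model}\label{s3}

\subsection{Definition and result}

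The spins $\sigma_{\vec x}=\pm1$ live on $\Z^2$. Call E, N, W, S the four neighbours of $\vec x$. With $K=1/T$ and a bias $0<v\le1$, the spin at $\vec x$ flips at the rate
\begin{equation}\label{rate}
\tfrac{1+v}2\,w^+_{\vec x}+\tfrac{1-v}2\,w^-_{\vec x},\qquad w^+_{\vec x}=e^{-2K\sigma_{\vec x}(\sigma_E+\sigma_N)},\quad w^-_{\vec x}=e^{-2K\sigma_{\vec x}(\sigma_W+\sigma_S)}.
\end{equation}
These are the rates of Godr\`eche and Pleimling, in the time unit of their eq.~(2.15) in \cite{GP14}. The generator is $\cL=\frac{1+v}2\cL_++\frac{1-v}2\cL_-$.

The Gibbs measure $\mu$ is stationary, and $\cL_-$ is the adjoint of $\cL_+$ in $L^2(\mu)$ \cite{Kuensch84,GB09}. Indeed, if $\sigma^{\vec x}$ is $\sigma$ flipped at $\vec x$, then $\mu(\sigma^{\vec x})w^+_{\vec x}(\sigma^{\vec x})=\mu(\sigma)w^-_{\vec x}(\sigma)$, and on a torus $\sum_{\vec x}(w^+_{\vec x}-w^-_{\vec x})=0$. The property passes to the cylinder and the plane. Time reversal thus maps $v$ to $-v$. We study the stationary process $\sigma(t,\vec x)$. Except in section~\ref{s32}, we take $K=K_c$, where $\sinh2K_c=1$ and the Gibbs measure on the plane is unique.

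The following static results at $K_c$ will be used. Let $\vec e=(1,1)$. First, $\av{\sigma_{\vec 0}\sigma_{m\vec e}}\sim\mathcal Am^{-1/4}$ with $\mathcal A=0.6450\ldots$ \cite{MW73}. Second, by \cite[Theorem 1.2, Remark 1.4]{CHI15} and \cite{Dub11}, $\lambda^{n/8}\av{\prod_i\sigma_{\lfloor\lambda\vec y_i\rfloor}}$ converges, locally uniformly on distinct points, to
\begin{equation}\label{Gis}
G^{\rm Is}_n=(2^{1/8}\mathcal A)^{n/2}\Biggl(2^{-n/2}\sum_{\substack{q_i=\pm1\\ \sum q_i=0}}\ \prod_{i<j}|\vec y_i-\vec y_j|^{q_iq_j/2}\Biggr)^{1/2}.
\end{equation}
This function is M\"obius-covariant with dimension $\frac18$. In a bounded simply connected domain $\lambda D$ with $+$ boundary spins, there is likewise a limit $G^D_n$. It is covariant, with dimension $\frac18$, under all conformal maps between such domains. Third, the case $n=1$ and monotonicity in the boundary spins give, for a square $B$ of half-side $R$ centred at $\vec x$,
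\begin{equation}\label{arm}
\bigl|\av{\sigma_{\vec x}\mid\text{spins outside }B}\bigr|\le CR^{-1/8}.
\end{equation}

The lines of constant $\nu(\vec x)=x_1+x_2$ will be called {\em rows}. Set $c_+=64$. Set $c_-=64$ if $v<1$, and $c_-=0$ if $v=1$. The points $(t_i,\vec r_i)$, with $\nu_i=\nu(\vec r_i)$, are called {\em space-like} if for every pair $i\neq j$ with $t_i\ge t_j$
\begin{equation}\label{sl}
\nu_i-\nu_j>c_-(t_i-t_j)\qquad\text{or}\qquad\nu_j-\nu_i>c_+(t_i-t_j).
\end{equation}
This is a non-empty open set of configurations. For $v=1$, it includes all those in which $\nu$ increases with $t$.

\begin{theorem}\label{th2}
Let $K=K_c$, $0<v\le1$ and $\vec U=-2v\vec e$. For any $n$ and any space-like points,
\begin{equation}\label{lim2}
\lim_{\lambda\to\infty}\lambda^{n/8}\av{\prod_{i=1}^n\sigma(\lambda t_i,\lfloor\lambda\vec r_i\rfloor)}=G_n^{\rm Is}(\vec y_1,\dots,\vec y_n).
\end{equation}
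\end{theorem}

The equation of motion of a spin contains three-spin terms. The proof, given in section~\ref{s34}, shows that from a distance they act as a pure drift.

\subsection{Transfer matrix and exact correlators}\label{s32}

Label the sites of a row by $j=x_1$, taken modulo $N$. The transfer matrix from a row $\sigma$ to the row $\sigma'$ above it is
\[
V_{\sigma\sigma'}=\prod_je^{K\sigma_j(\sigma'_j+\sigma'_{j+1})}.
\]
Let $X_j,Z_j$ be the Pauli matrices. Flipping one spin in either row gives
\begin{equation}\label{XV}
(X_jV)_{\sigma\sigma'}=w^+V_{\sigma\sigma'},\qquad(VX_j)_{\sigma\sigma'}=w^-V_{\sigma\sigma'},
\end{equation}
where $w^+$ is the rate of the spin $\sigma_j$ and $w^-$ that of $\sigma_j'$. Expanding the exponentials, we find $\sum_jw^+-\sum_jw^-=\sinh^22K\sum_j(\sigma'_j\sigma'_{j+1}-\sigma_j\sigma_{j+1})$. Hence $V$ commutes with
\begin{equation}
H=-\sum_j\bigl(X_j+\sinh^22K\,Z_jZ_{j+1}\bigr).
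\end{equation}
The normalised Perron vector $\Omega$ of $V$ is therefore a positive eigenvector of $H$, and so it is the ground state. Let $\cH$ be $H$ minus its lowest eigenvalue, let $\cT$ be $V$ divided by its largest eigenvalue, and put $\Theta=\cT\cT^\top$. Let $\Pi$ be the cyclic shift with $\Pi Z_{j+1}=Z_j\Pi$. Then $V=V^\top\Pi$, and all these operators commute. In particular $\cT$ is normal and
\begin{equation}\label{T2}
\cT^2=\Theta\Pi .
\end{equation}

On the cylinder, the rows form a Markov chain with marginal $\Omega^2$. If $G$ depends only on the rows $\ge m$, let $|G\rangle_m$ be the vector with components $\Omega(\sigma)\av{G\mid\text{row }m=\sigma}$. Its norm is at most $\|G\|_2$, and $|G\rangle_{m-1}=\cT|G\rangle_m$. Bra vectors for functions of the rows $\le m$ are defined in the same way.

\begin{proposition}\label{pr1}
Let $v=1$, and let $K$ and $N$ be arbitrary. If $t_1\le\dots\le t_n$ and $\nu_1\le\dots\le\nu_n$, then
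\begin{equation}\label{exact}
\av{\prod_i\sigma(t_i,\vec x_i)}=\langle\Omega|Z_{j_1}\cT^{\nu_2-\nu_1}e^{-(t_2-t_1)\cH}Z_{j_2}\cdots\cT^{\nu_n-\nu_{n-1}}e^{-(t_n-t_{n-1})\cH}Z_{j_n}|\Omega\rangle .
\end{equation}
\end{proposition}
\begin{proof}
Let $G$ depend on the rows $\ge m$. The rates $w^+$ only look upwards, so $G_t=e^{t\cL_+}G$ also depends only on these rows. For a function $\varphi$ of row $m$ we have $\partial_t\av{\varphi G_t}=\av{(\cL_-\varphi)G_t}$.

By (\ref{XV}), the average of $w^-$ at site $j$ of row $m$, given the rows $\ge m$, is $\Omega(\sigma^j)/\Omega(\sigma)$. So the conditional average of $\cL_-\varphi$ is
\[
\sum_j\frac{\Omega(\sigma^j)}{\Omega(\sigma)}\bigl(\varphi(\sigma^j)-\varphi(\sigma)\bigr)=-\frac1\Omega\,\cH(\Omega\varphi),
\]
where $\cH\Omega=0$ was used. Since $\varphi$ is arbitrary, $|G_t\rangle_m=e^{-t\cH}|G\rangle_m$. Multiplication by a spin of row $m$ acts as $Z_j$, and lowering $m$ acts as $\cT$. Apply these three rules in turn, starting from the latest spin.
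\end{proof}

As a check, (\ref{exact}) gives at $K_c$ the initial slope $-2\langle\Omega|X_j|\Omega\rangle\to-4/\pi$ for the auto-correlator. Directly, the slope is $-2\av{w^+}=-2\bigl(2-2\sqrt2\cdot\frac1{\sqrt2}+\frac2\pi\bigr)$, from the known nearest and diagonal correlators, and the two agree.

\subsection{The drift at criticality}

The next lemma, proved in appendix~B, says that $\cH\simeq2(1-\Theta)$ at low energies.

\begin{lemma}\label{le3}
At $K_c$, the joint eigenvalues of $(\cH,\Theta)$ have the form $(h_0+h,\theta_0\theta)$, with $h,\theta\ge0$ and
\begin{equation}\label{spec}
1-h/2\le\theta\le e^{-h/2}.
\end{equation}
The offsets depend only on $N$ and on the spin-reversal parity. As $N\to\infty$, $h_0\to0$ and $\theta_0\to1$.
\end{lemma}

\begin{corollary}\label{co1}
On $\Z^2$, for $K=K_c$, $v=1$, $t\ge1$ and all $\vec x$ with $\nu(\vec x)\ge0$,
\[
\bigl|\av{\sigma(t,\vec x)\sigma(0,\vec 0)}-\av{\sigma_{\vec x+\lfloor2t\rfloor\vec e}\,\sigma_{\vec 0}}\bigr|\le C/t .
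\]
In particular, $\av{\sigma(t,\vec 0)\sigma(0,\vec 0)}\sim\mathcal A\,(2t)^{-1/4}$.
\end{corollary}
\begin{proof}
Let $m=\lfloor2t\rfloor$. By (\ref{T2}) and (\ref{exact}), the difference on the cylinder is $\langle\Omega|Z_0\cT^{\nu}(e^{-t\cH}-\Theta^m)Z_j|\Omega\rangle$. By (\ref{spec}), $|e^{-th}-\theta^m|\le C(h+mh^2)e^{-mh/2}\le C/t$ for $h\le1$. For $h>1$ both terms are at most $e^{-m/2}$. Now let $N\to\infty$. The correlators converge because the Gibbs measure is unique and the rates are bounded and local.
\end{proof}

For any bias, define the remainder $O_{\vec x}$ in the equation of motion by
\begin{equation}\label{O}
\cL\sigma_{\vec x}=2v(\sigma_{\vec x+\vec e}-\sigma_{\vec x})+O_{\vec x}.
\end{equation}

\begin{lemma}\label{le4}
On $\Z^2$ at $K_c$, let $F$ depend on the rows $\le\nu(\vec x)-R$ and $G$ on the rows $\ge\nu(\vec x)+R$. Then, for large $R$,
\[
|\av{F\,O_{\vec x}\,G}|\le CR^{-17/8}\|F\|_2\|G\|_2 .
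\]
\end{lemma}
\begin{proof}
By density we may take $F$ and $G$ local. We work on the cylinder and let $N\to\infty$ at the end. Write $Z=Z_j$ and $X=X_j$, with $j=x_1$. Between $\langle F|$ and $|G\rangle$, the spin $\sigma_{\vec x}$ is represented by $\cT^RZ\cT^R$.

By (\ref{XV}), $\cL_\pm\sigma_{\vec x}=-2\sigma_{\vec x}w^\pm_{\vec x}$ is represented by replacing $Z$ with $\mp2ZX=\mp[\cH,Z]$. By (\ref{T2}), $\sigma_{\vec x+\vec e}-\sigma_{\vec x}$ is represented by $\cT^R[\Theta,Z]\Pi\cT^{R-2}$. Hence $O_{\vec x}$ is represented by
\begin{equation}\label{Oop}
-v\,\cT^R\Bigl([\cD,Z]+[\cH,Z](\Theta-1)\Bigr)\Pi\cT^{R-2},\qquad\cD=\cH+2(\Theta-1).
\end{equation}

Eq.~(\ref{spec}) gives $0\le h+2(\theta-1)\le h^2/4$, $|\theta-1|\le h/2$ and $\theta^{m/2}\le e^{-mh/4}$. Therefore, up to terms which vanish as $N\to\infty$,
\[
\|\cH\cT^m\|+\|(\Theta-1)\cT^m\|\le C/m,\qquad\|\cD\cT^m\|+\|\cH(\Theta-1)\cT^m\|\le C/m^2 .
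\]
Moreover $\|\cT^kZ\cT^k\|\le Ck^{-1/8}$. To see this, note that a matrix element between unit vectors equals $\av{\varphi\,\sigma_{\vec x}\psi}$, where $\varphi,\psi$ are functions of unit norm of the rows $\nu(\vec x)\mp k$. Then apply (\ref{arm}) to a square lying between these rows.

Take $k=\lfloor R/2\rfloor$. Each of the four terms of (\ref{Oop}) is the product of $\cT^kZ\cT^k$ and two outer factors, whose norms multiply to ${\rm O}(R^{-2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}\label{s34}

Choose $\varepsilon>0$ such that (\ref{sl}) holds with a margin $8\varepsilon$, and put $R=\varepsilon\lambda$.

{\bf 1. Finite speed.} Construct the dynamics from independent Poisson clocks of rate $w_{\max}=e^{4K_c}=3+2\sqrt2$, with independent uniform marks \cite{Liggett85}. Backwards in time, dependence spreads by one lattice step at each ring. The mean number of such paths with $m$ steps during a time $\tau$ is at most
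\[
(4w_{\max}\tau)^m/m!\le(4ew_{\max}\tau/m)^m,\qquad\text{where } 4ew_{\max}<64 .
\]
For $v=1$ the paths only go upwards. Consider an observable of ${\rm O}(\lambda^2)$ spins within $R$ rows of $\vec x$, at a time $\tau={\rm O}(\lambda)$ after a given configuration. Except with probability ${\rm O}(e^{-c\lambda})$, uniformly in that configuration, its value is unchanged if all spins outside the slab
\begin{equation}\label{slab}
\nu(\vec x)-c_-\tau-2R\le\nu\le\nu(\vec x)+c_+\tau+2R
\end{equation}
are frozen at $+1$. This truncated value depends only on the spins and clocks in the slab. The same holds for the time-reversed process, with $c_+$ and $c_-$ exchanged.

{\bf 2. The remainder is negligible.} Let lattice points $(s_j,\vec x_j)$, with time differences ${\rm O}(\lambda)$, satisfy (\ref{sl}) with a margin $4R$. Let $s_i$ be the largest time. We claim that
\begin{equation}\label{key}
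\Bigl|\Bigl\langle O_{\vec x_i}(s_i)\prod_{j\ne i}\sigma(s_j,\vec x_j)\Bigr\rangle\Bigr|\le C\lambda^{-2-n/8}.
\end{equation}

Fix $j\ne i$ and a square $B_j$ of half-side $R/4$ around $\vec x_j$. Given the configuration at time $s_j$, the past and the future are independent. Truncate all the other factors as in step 1, using the reversed process for the earlier ones. By (\ref{sl}), their slabs (\ref{slab}) avoid $B_j$. So the conditional average of their product is, up to ${\rm O}(e^{-c\lambda})$, a function of the spins outside $B_j$.

We may therefore replace $\sigma_{\vec x_j}$ by its Gibbs average given the spins outside $B_j$. This new factor depends only on the boundary of $B_j$, and is ${\rm O}(\lambda^{-1/8})$ by (\ref{arm}). Do this for each $j\ne i$ in turn.

Next, condition on the configuration at time $s_i$, and truncate the $n-1$ new factors using the reversed process. Each slab lies at least $R$ rows below, or at least $R$ rows above, the row of $\vec x_i$. The clocks in these two regions are independent. Hence the conditional average of the product is $FG+{\rm O}(e^{-c\lambda})$, with $F,G$ as in Lemma~\ref{le4} and $\|F\|_\infty\|G\|_\infty\le C\lambda^{-(n-1)/8}$. That lemma now gives (\ref{key}).

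{\bf 3. Transport.} Let $N_i$ be independent Poisson processes of rate $2v$, with expectation ${\sf E}$. For $\lambda t_{\min}\le s\le\lambda t_{\max}$, set
\[
s_i=\min(s,\lambda t_i),\qquad\vec x_i(s)=\lfloor\lambda\vec r_i\rfloor+N_i(\lambda t_i-s_i)\,\vec e,\qquad u(s)={\sf E}\Bigl\langle\prod_i\sigma(s_i,\vec x_i(s))\Bigr\rangle .
\]
The function $u$ is continuous and piecewise differentiable, and $u(\lambda t_{\max})$ is the correlator in (\ref{lim2}). Except with probability ${\rm O}(e^{-c\lambda})$, each $N_i$ stays within $R/4$ of its mean.

On this event, the points $(s_i,\vec x_i(s))$ satisfy (\ref{sl}) with a margin $4R$. Indeed, for $t_i\ge t_j$, lowering $s$ reduces $s_i-s_j$ by some $\tau\ge0$ and raises the mean of $\nu(\vec x_i)-\nu(\vec x_j)$ by $4v\tau$. Since $0\le4v\le c_+$, neither inequality loses any margin. The fluctuations and the rounding cost at most $R+{\rm O}(1)$.

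In particular the sites are distinct, so $\cL$ acts on the product of the spins at time $s$ by Leibniz' rule. In $u'(s)$, the first term of (\ref{O}) cancels against the derivative of the law of $N_i$. Thus
\[
u'(s)=\sum_{i:\,\lambda t_i>s}{\sf E}\Bigl\langle O_{\vec x_i(s)}(s)\prod_{j\ne i}\sigma(s_j,\vec x_j(s))\Bigr\rangle+{\rm O}(e^{-c\lambda})={\rm O}(\lambda^{-2-n/8}),
\]
by (\ref{key}). Hence $u(\lambda t_{\max})-u(\lambda t_{\min})={\rm O}(\lambda^{-1-n/8})$.

Finally, $u(\lambda t_{\min})$ is an average of static correlators. For any fixed accuracy, the points $\vec x_i/\lambda$ are close to the distinct points $\vec y_i+\vec Ut_{\min}$, except with exponentially small probability. The locally uniform convergence to (\ref{Gis}) and translation-invariance give (\ref{lim2}). \hfill$\square$

\section{Covariant $n$-point functions}\label{s4}

In co-moving coordinates, the meta-conformal generators \cite{HS19} split into two commuting sets. In the ageing representation \cite{SH22,HS23}, the first is
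\begin{equation}
A_m=-t^{m+1}\bigl(\partial_t+\vec U\cdot\nabla_{\vec r}-\xi/t\bigr),\qquad m\in\Z,
\end{equation}
and the standard representation is the case $\xi=0$. The second is the conformal algebra of the variable $\vec y$, acting on a scalar of dimension $\Delta$. For $d=2$, with $y=y_\|+\II y_\perp$, it is spanned by
\begin{equation}
B_m=-y^{m+1}\partial_y-\tfrac12(m+1)\Delta\,y^m
\end{equation}
and the complex conjugates $\bar B_m$.

To translate into the notation of \cite{HS19,HS23}, measure $r_\|$ along $\vec U$ and put $1/\beta=-|\vec U|$. Then $\beta y$ is their coordinate $w=t+\beta(r_\|+\II r_\perp)$. The scaling dimension is $\delta=\Delta$. The rapidity is $\gamma/\beta=\Delta$ for $d=1$, and $\gamma_\|/\beta=\Delta/2$ for $d=2$. These are the values for which the $A_m$ are symmetries of the transport equation. Under finite transformations, covariance means
\begin{equation}\label{fin}
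F\bigl((t_i,\vec y_i)_i\bigr)=\prod_i\Bigl(\frac{t_i}{b(t_i)}\Bigr)^{\xi}|\phi'(\vec y_i)|^\Delta\;F\bigl((b(t_i),\phi(\vec y_i))_i\bigr),
\end{equation}
where $b$ is an increasing reparametrisation of time and $\phi$ is a conformal map with local scale factor $|\phi'|$.

A differentiable $n$-point function $F$ is covariant under all the $A_m$ and the M\"obius generators if and only if, locally,
\begin{equation}\label{gen}
F=G(\vec y_1,\dots,\vec y_n)\prod_it_i^{\,\xi}\quad\text{with $G$ M\"obius-covariant of dimension $\Delta$.}
\end{equation}
Indeed, at fixed $\vec y_i$ the Ward identities of $A_{-1},\dots,A_{n-2}$ read $\sum_it_i^{m+1}\partial_{t_i}\bigl(F\prod_jt_j^{-\xi}\bigr)=0$. This is a Vandermonde system, so each time derivative vanishes. The other generators act on $G$ alone. The converse is immediate.

\section{Comparison with the lattice models}\label{s5}

\subsection{Spherical model}

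Comparing (\ref{lim1}) with (\ref{gen}), we obtain: {\em for any $d$ and any $T\le T_c$, the ballistic limit of the $n$-point correlator is meta-conformally covariant if and only if the scaling limit $G_n$ of the initial state is conformally covariant.} The exponent $\xi=-\digamma/2$ is given by (\ref{F}). We consider three kinds of initial state.
\begin{enumerate}
\item \underline{Correlations along the bias.} For the state (\ref{line}), eq.~(\ref{lim1b}) is the $1D$ meta-conformal correlator with $\delta=\gamma/\beta=\aleph/2$, multiplied by a transverse heat kernel. This holds for all $\aleph>0$ and all $d$. It includes the critical region $d\ge4-2\aleph$, where \cite{HS23} found no meta-conformal regime.

The two findings are related as follows. In the ballistic limit, the thermal part of the Fourier-space correlator of \cite{HS23} depends on $q_1$ only through the drift phase. In direct space it is therefore a contact term on the ray $r_1=2v(t-s)$. The criterion of \cite{HS23} compares the weight of this term with that of the power-law tail. It decides which of them dominates after integration across the ray, and it does not affect the correlator at any point off the ray.

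\item \underline{Isotropic correlations.} For a centred Gaussian state with $C_0\sim\kappa|\vec r|^{-2\Delta}$, each $G_n$ is a sum of products of M\"obius-covariant two-point functions. So all correlators are covariant under the $d$-dimensional algebra. The two-point limit is
\[
\kappa\,(ts)^\xi\bigl[(r_\|-|\vec U|(t-s))^2+\vec r_\perp^2\bigr]^{-\Delta}.
\]
For $d=2$ this is the form predicted in \cite{HS19}, including its singularity on the ray. It differs from the bounded form proposed in \cite{HKS20}.

\item \underline{Critical Ising states.} Let $d\ge2$ and $S_0(\vec r)=\sigma_{(r_1,r_2)}$, with $\sigma$ a critical Ising configuration. Then $a=\Delta=\frac18$, and the limits are the non-Gaussian functions $G_n^{\rm Is}\prod_i t_i^\xi$ of the first two co-moving coordinates.

We may also take $\sigma$ in a domain $\lambda D$, with all spins outside equal to $+1$. Then $A\equiv1$, since the modified sites have zero density. For $\vec y_i\in D$, Theorem~\ref{th1} gives the limit $G_n^D\prod_i t_i^\xi$. This family obeys (\ref{fin}) for {\em every} $b$ and {\em every} conformal map $\phi:D\to D'$. It realises the infinite-dimensional $2D$ meta-conformal group, at $T=0$ for $d=2$ and at any $T\le T_c$ for $d\ge3$.
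\end{enumerate}

\subsection{Directed Ising model}

The limit (\ref{lim2}) has the form (\ref{gen}). Hence {\em at space-like separations, all ballistic spin correlators of the critical $2D$ directed Ising model obey the $2D$ meta-conformal Ward identities}, namely those of all $A_m$ and of $B_{0,\pm1}$, $\bar B_{0,\pm1}$. The parameters are
\begin{equation}
\delta=\frac18,\qquad\frac{\gamma_\|}\beta=\frac1{16},\qquad\xi=0,\qquad\frac1\beta=-2\sqrt2\,v .
\end{equation}
The standard representation applies, as expected in a stationary state. No long-range correlations have to be prepared, since the critical state supplies them. The velocity is exactly linear in the bias. It is smaller, by a factor $\sqrt2$, than the value obtained from the terms of $\cL\sigma_{\vec x}$ which are linear in the spins.

\section{Conclusions}\label{s6}

In both models, meta-conformal invariance is the conformal invariance of a spatial state, observed while the dynamics transports it. Table~\ref{tab} summarises the results. In the spherical model, transport follows from linearity. In the Ising model it follows from Lemma~\ref{le4}: seen across $R$ rows, the remainder in the equation of motion is smaller than the spin by a factor $R^{-2}$.

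\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|c|l|}\hline
model & state & conditions & points & symmetry\\ \hline
spherical \cite{HS23} & (\ref{line}) & $T<T_c$, or $T_c$ with $d<4-2\aleph$ & 2 & $1D$\\ \hline
spherical & (\ref{line}) & $T\le T_c$, any $d$ and $\aleph$ & 2 & $1D$\\
spherical & conformal & $T\le T_c$, any $d$ & all & $d$-dimensional\\
spherical & Ising in $\lambda D$ & $T\le T_c$, $d\ge2$ & all & $2D$, full group\\
$2D$ Ising & stationary & $T_c$, any bias, space-like & all & $2D$\\ \hline
\end{tabular}
\caption{\small Realisations of meta-conformal invariance. The last four lines are derived here.\label{tab}}
\end{table}

Two questions remain open for the Ising model. First, we expect (\ref{lim2}) to hold at all distinct $\vec y_i$, but we have not proved it outside the region (\ref{sl}), whose constant $64$ was not optimised. Inside the light cone one would need quantitative control of the critical relaxation, which the transfer matrix does not provide. Second, our method uses stationarity. It says nothing about quenches from a disordered state, such as the ballistic coarsening seen in \cite{GP15}.

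\appendix
\setcounter{section}{1}\setcounter{equation}{0}
\section*{Appendix A. Analysis of the spherical constraint}

We prove Lemma~\ref{le1}, using standard facts on regular variation \cite{BGT87}. For $T=0$, one has $g=A$. For $T>0$, hence $d>2$, eq.~(\ref{volt}) gives $g=A+\rho*A$, where $\rho=\sum_{k\ge1}(2Tf)^{*k}$ and $f(t)\sim(8\pi t)^{-d/2}$.

\underline{$T<T_c$.} Let $M^2=1-T/T_c$, so that $\int_0^\infty\rho=M^{-2}-1$. Since $f$ is integrable and regularly varying, the theorem on geometric sums of subexponential densities \cite{CNW73} gives $\rho\sim2Tf/M^4$. Splitting the convolution at $t/2$, we find
\[
g(t)\sim A(t)/M^2+\rho(t)\int_0^tA .
\]
For $a\le1$, the second term is negligible because $d>2$. For $a>1$, it has index $-d/2$. Hence $\digamma=-\min(a,d/2)$.

\underline{$T=T_c$.} The function $f$ is completely monotone, so its Laplace transform $\bar f$ is a Stieltjes function. Then $\bar\rho=(1-2T_c\bar f)^{-1}-1$ is analytic off the negative axis, is positive on the positive axis, maps the upper half-plane into the lower one, and vanishes at infinity. So $\bar\rho$ is also a Stieltjes function, and $\rho$ is decreasing.

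As $p\to0$, the quantity $1-2T_c\bar f(p)$ is asymptotically proportional to $p^{d/2-1}$, $p\ln(1/p)$ or $p$, for $d<4$, $d=4$ or $d>4$ respectively. By Karamata's theorem and the monotone density theorem, $\rho$ is regularly varying with index $-b$, where $b=\max(2-d/2,0)<1$. Splitting the convolution again and using Potter's bounds,
\[
(\rho*A)(t)\sim\begin{cases}{\rm B}(1-a,1-b)\,t\,\rho(t)A(t)&a<1,\\ \rho(t)\int_0^tA&a\ge1,\end{cases}
\]
with Euler's Beta function. In both cases this dominates $A$. Hence $\digamma=\max(1-a,0)-b$. \hfill$\square$

\setcounter{section}{2}\setcounter{equation}{0}
\section*{Appendix B. Spectrum of the critical transfer matrix}

We prove Lemma~\ref{le3}. The spectrum itself is classical \cite{Baxter82}. We derive it in order to fix the joint eigenvalues in our normalisation.

Let $V_\zeta$ be $V$ with the coupling between $\sigma_N$ and $\sigma_1'$ multiplied by $\zeta=\pm1$. Let $\mu_j=X_1\cdots X_j$, with $\mu_0=1$, and let $P=\mu_N$ be the spin-reversal parity. Flipping a string of spins in both rows changes only the bonds at its two ends. At $K_c$ we have $e^{-2K\sigma\sigma'}=\sqrt2-\sigma\sigma'$. So, for $1\le j\le N$ and with $Z_{N+1}=-\zeta Z_1$,
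\begin{equation}\label{B1}
\mu_{j-1}V_\zeta\mu_j=\sqrt2\,V_{-\zeta}-Z_jV_{-\zeta}Z_j,\qquad\mu_jV_\zeta\mu_j=\sqrt2\,V_{-\zeta}-Z_jV_{-\zeta}Z_{j+1}.
\end{equation}
The operators $a_j=\mu_{j-1}Z_j$ and $b_j=\mu_jZ_j$ anticommute with each other and with $P$, and satisfy $a_j^2=-b_j^2=1$. For $\epsilon=\pm1$, extend them by $a_{j+N}=-\epsilon a_j$ and $b_{j+N}=-\epsilon b_j$. Let $W$ equal $V_\epsilon$ on the even subspace and $V_{-\epsilon}$ on the odd one, and let $H_\epsilon=\sum_j(a_jb_j+b_ja_{j+1})$. On the subspace $P=\epsilon$, we have $W=V$ and $H_\epsilon=H$.

We eliminate the terms with $\sqrt2$ from (\ref{B1}) in two ways. First, take the first identity at $j$ and the second at $j-1$, multiplied by $\mu_{j-1}$ on the left and $Z_j$ on the right. Second, take both identities at $j$, multiplied by $Z_j$ on the left and $\mu_j$ on the right. This gives, also across the boundary,
\begin{equation}\label{B2}
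W(a_j-b_j)=(a_j-b_{j-1})W,\qquad W(a_{j+1}+b_j)=(a_j+b_j)W .
\end{equation}

For $k\in[0,2\pi)$ with $e^{\II kN}=-\epsilon$, put $z=e^{\II k/2}$ and $s_k=\sin(k/2)$. The operators
\[
c_k=\frac1{2\sqrt N}\sum_je^{-\II kj}\bigl(a_j+\II z^{-1}b_j\bigr)\quad(k\ne0),\qquad c_0=\frac1{2\sqrt N}\sum_j(a_j+b_j)
\]
are canonical fermions. From $[H_\epsilon,a_j]=2(b_{j-1}-b_j)$ and $[H_\epsilon,b_j]=2(a_{j+1}-a_j)$, and since $H_\epsilon$ is traceless, we obtain $H_\epsilon=\sum_k4s_k(c_k^\dagger c_k-\frac12)$. The Fourier transform of (\ref{B2}) gives
\[
c_kW=\vartheta_kWc_k,\qquad Wc_k^\dagger=\vartheta_kc_k^\dagger W,\qquad\vartheta_k=\frac{1+\II z}{1+\II/z},\qquad|\vartheta_k|^2=\frac{1-s_k}{1+s_k}.
\]
So the vacuum, and then every Fock state, is an eigenvector of $W$. Relative to the vacuum, a state with occupied modes $I$ has
\[
h=4\sum_{k\in I}s_k,\qquad\theta=\prod_{k\in I}\frac{1-s_k}{1+s_k}.
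\]
The inequalities $1-2s\le\frac{1-s}{1+s}\le e^{-2s}$ for $0\le s\le1$ now imply (\ref{spec}).

It remains to control the vacuum values $h_0$ and $\theta_0$. The subspace $P=\epsilon$ contains either the vacuum or a one-particle state with $s_k\le\pi/(2N)$. That state minimises $H$ and maximises $\Theta$ on the subspace.

For $\epsilon=+1$ this state is $\Omega$, so $h_0$ and $\theta_0-1$ are ${\rm O}(1/N)$. The two vacuum energies are $-2/\sin\frac\pi{2N}$ and $-2\cot\frac\pi{2N}$, so $h_0={\rm O}(1/N)$ for $\epsilon=-1$ as well. For $\epsilon=-1$ the mode $k=0$ is present, so $\theta_0\le1$ is the largest eigenvalue of $\Theta$ on the odd subspace. Hence, for each $m$,
\[
\theta_0^m\ge\langle\Omega|Z_0\Theta^mZ_0|\Omega\rangle\;\longrightarrow\;\av{\sigma_{\vec 0}\sigma_{m\vec e}}\qquad(N\to\infty).
\]
The right-hand side decays only algebraically in $m$, which forces $\theta_0\to1$. \hfill$\square$

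\end{document}
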